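\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Depth-Two Networks with Unbounded Weights\\ and\\ Vandermonde Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A depth-two network of width $s$ is a function $\sum_{j=1}^s h_j(w_j\cdot x)$ on $\R^d$. Safran, Eldan and Shamir asked whether depth three can be exponentially more efficient than depth two when the Lipschitz constant of the target, the radius of the domain and the accuracy are all constants. Safran, Reichman and Valiant showed that it can, provided the weights of the depth-two network are at most exponential.

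We remove the assumption on the weights. We construct a $6$-Lipschitz function and a distribution on the unit ball of $\R^d$ such that a depth-three ReLU network with $O(d)$ neurons computes the function on the support, while every depth-two network of width at most $2^{cd}$ has mean absolute error at least $1-2^{-cd}$. Here $c>0$ is an absolute constant, and the zero function has error $1$. The weights are arbitrary, and each neuron may use its own locally bounded activation. The proof ties the neurons to derivatives of the output through a Vandermonde system, and controls this system by counting zeros.

We also obtain a circuit lower bound. A depth-two threshold circuit for inner product on $n+n$ bits, with arbitrary weights in both layers, needs $2^{\Omega(n)}$ gates if its output must survive perturbations of the inputs of size $2^{-0.49n}$.
\end{abstract}

\section{Introduction}

We study real functions on $\R^d$ that are computed with a single hidden layer.

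\begin{definition}
A depth-two network of width $s$ is a function
\[
N(x)=\sum_{j=1}^s h_j(w_j\cdot x),
\]
where $w_1,\ldots,w_s\in\R^d$ and each $h_j:\R\to\R$ is Borel measurable and bounded on bounded sets. The vectors $w_j$ are its directions.
\end{definition}

The usual network $c_0+\sum_j c_j\sigma(w_j\cdot x+t_j)$ has this form, whether $\sigma$ is a threshold, a sigmoid or the ReLU $\max(t,0)$. The numbers $c_j$ and $t_j$ and the entries of $w_j$ are called its weights. A depth-three network has two hidden layers.

\begin{definition}
The error of $N$ on a target $f$ under a distribution $\mu$ is $\E_{x\sim\mu}|N(x)-f(x)|$.
\end{definition}

A lower bound on this error also gives one on the mean squared error.

Eldan and Shamir \cite{ES} and Daniely \cite{Daniely} found targets that are easy for depth three but need exponential width at depth two. These targets oscillate rapidly. Safran, Eldan and Shamir \cite{SES} asked whether the oscillation is the real source of the difficulty. Is there a separation for an $O(1)$-Lipschitz target, on the unit ball, at constant accuracy? Safran, Reichman and Valiant \cite{SRV} answered this affirmatively for depth-two networks whose weights are exponentially bounded.

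Their theorem leaves open whether a narrow network with larger weights could succeed. Large weights do add something, since they permit cancellation. The difference
\[
\frac{h((w+\epsilon w')\cdot x)-h(w\cdot x)}{\epsilon}
\]
stays bounded for smooth $h$, although its two terms blow up, and it tends to $(w'\cdot x)h'(w\cdot x)$, which in general is not a single neuron. Moreover, the proof in \cite{SRV} is a reduction to depth-two threshold circuits. For inner product, superpolynomial lower bounds against such circuits are known only when the weights in one of the layers are restricted.

\subsection{Our Results}

For $x\in\R^k$ let $Q(x,r)$ be the cube $x+[-r,r]^k$. Our targets are versions of inner product modulo $2$ in which every input is thickened to a cube.

\begin{definition}\label{def:ip}
Let $C:\zo^n\to\zo^k$ be injective and let $0<r\le 1/2$. For $a\in\zo^n$ put $x_a=C(a)-(\frac12,\ldots,\frac12)$. To sample $(x,y)$ from $\mu_{C,r}$, choose $a,b\in\zo^n$ uniformly, and then choose $x\in Q(x_a,r)$ and $y\in Q(x_b,r)$ uniformly, all independently. The target is $\IP_C(x,y)=(-1)^{a\cdot b}$.
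\end{definition}

When $r=1/2$ the cubes may share faces. These have measure zero and we ignore them.

Our main result is the separation with no condition on the weights (Theorem~\ref{thm:separation}). In dimension $d=14n$ we give a $6$-Lipschitz target and a distribution with a density on the unit ball. A depth-three ReLU network with $3n$ neurons computes the target on the support. For large $n$, every depth-two network of width at most $2^{n/15}$ has error at least $1-2^{-n/16}$, which is almost the error of the zero function.

The same lower bound holds for the function $(-1)^{|\{i\,:\,x_i>0,\ y_i>0\}|}$, both under the uniform distribution on $[-1,1]^{2n}$ and under the standard Gaussian distribution (Corollary~\ref{cor:gauss}).

These bounds come from a general statement (Theorem~\ref{thm:space}). Fix $s$ directions in $\R^k$ and average over perturbations of size $\tau$. Then all networks with these directions are approximated from one linear space, whose dimension is polynomial in $s$, $k$, $1/\tau$ and $\log(1/\eta)$. The error at a point is at most $\eta$ times the integral of $|N|$ near that point. Only the size of the output enters, and the sizes of the individual neurons play no role.

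Finally we consider depth-two threshold circuits with arbitrary weights. If such a circuit has $s$ gates and tolerates perturbations of size $r$, then the function it computes has sign rank polynomial in $s$, $n$ and $1/r$. For inner product this gives $s=\Omega\big((r2^{n/2}/n^4)^{1/3}\big)$ (Corollary~\ref{cor:circuit}). We do not obtain a lower bound for circuits that are only required to be correct on Boolean inputs.

\subsection{Our Techniques}

Our use of a Vandermonde system echoes the work of Basu, Bhatnagar, Gopalan and Lipton \cite{BBGL} on sparse polynomials that sign represent parity. They group the monomials by the power of one variable and substitute values for that variable. This yields a Vandermonde system, in which the groups are the unknowns and restrictions of the polynomial are the data. Nothing is known about the magnitudes involved. So they control the inverse matrix by counting zeros, using Descartes' rule of signs, and their bounds depend only on the number of terms.

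For a smooth network the unknowns are the neurons and the data are derivatives of the output. Choose a vector $u$ and scale the directions so that $w_j\cdot u=1$. Fix a point $x$ and put $a_j=w_j\cdot x$. Differentiating $\ell$ times along $x$ and $m-\ell$ times along $u$ gives
\[
\partial_x^{\ell}\,\partial_u^{m-\ell}N(z)=\sum_{j=1}^s a_j^{\ell}\,h_j^{(m)}(w_j\cdot z),\qquad \ell=0,\ldots,s-1.
\]
This is a Vandermonde system with nodes $a_j$. The nodes can be arbitrarily close, so we cannot bound the unknowns. However, we only need to bound their sum with coefficients $\ee^{\ii\theta a_j}$. Rolle's theorem, the zero count that underlies Descartes' rule, bounds this sum with a loss that is independent of the spacing of the nodes.

The loss is exponential in $s$, and we can afford it. We replace every smoothed neuron by a spline of order $m$, using the same knots and the same rule for all neurons. The total error then splits into sums of exactly the above kind, multiplied by a factor that is exponentially small in $m$. Taking $m$ somewhat larger than $s$ absorbs the loss, and the splines still span a space of polynomial dimension. Such a space cannot approximate most of the $2^n$ parity functions.

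\subsection{Related Work}

The theorem of Eldan and Shamir \cite{ES} needs no weight bound. It uses a distribution of unbounded support and a rapidly oscillating target, as does its extension by Venturi, Jelassi, Ozuch and Bruna \cite{VJOB}. Daniely \cite{Daniely} works on a product of spheres, with exponentially bounded weights and a polynomial Lipschitz constant. The closest result to ours is \cite{SRV}, and we take from it the idea of placing inner product on well separated cubes. Inner product was used earlier against neural networks in \cite{MCPZ}.

For the uniform measure on a Euclidean ball, depth-two networks have an exact orthogonal decomposition by degree \cite{LS}, and Maiorov \cite{Maiorov} proved lower bounds in that setting for arbitrary $h_j$. That decomposition relies on rotation invariance, whereas our estimate is local. Separating the terms of a network by directional derivatives is a classical device \cite{Pinkus}. Lemma~\ref{lem:vdm} is in the spirit of Tur\'an's power sum inequalities \cite{Turan}, and Lemma~\ref{lem:spline} is the standard aliasing formula for splines \cite{SF}. For lower bounds on the dimension of spaces that approximate parities, see \cite{KS,KMS}.

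Inner product needs exponential depth-two threshold circuits when the top weights are small \cite{HMPST,Nisan} or the bottom weights are small \cite{FKLMSS}. For unrestricted weights on Boolean inputs, Kane and Williams \cite{KW} proved a bound of about $n^{3/2}$ gates for a function in $\mathsf{P}$, and Chen, Tal and Wang \cite{CTW} proved $n^{2.5-\epsilon}$ for a function in $\mathsf{E}^{\mathsf{NP}}$. Tomar \cite{Tomar} obtains exponential bounds for exact linear combinations of threshold gates, conditionally on a recent theorem about tensors. We use none of these circuit bounds.

\section{Preliminaries}

Logarithms are to base $2$. An expectation over a cube or a finite set refers to the uniform distribution on it. For a $C^m$ function $G$ on $\R^k$ put
\[
D^mG(z)=\sum_{\alpha\in\{1,\ldots,k\}^m}\big|\partial_{\alpha_1}\cdots\partial_{\alpha_m}G(z)\big|.
\]
This bounds every $m$-th directional derivative of $G$ at $z$ along vectors in $[-1,1]^k$.

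Rescaling a direction by a nonzero factor does not change the class of networks, because the factor can be absorbed in $h_j$. A neuron with $w_j=0$ is constant, so it can be given any nonzero direction.

\begin{lemma}\label{lem:dir}
Let $w_1,\ldots,w_s\in\R^k$ be nonzero. There is a vector $u\in[-1,1]^k$ such that, after rescaling the directions,
\begin{equation}\label{eq:normal}
w_j\cdot u=1\quad\text{and}\quad |w_j\cdot x|\le L:=2sk\qquad\text{for all $j$ and all }x\in[-1,1]^k.
\end{equation}
\end{lemma}
\begin{proof}
Choose $u$ uniformly in $[-1,1]^k$. Fix all of its coordinates except one at which $w_j$ has its largest absolute value. Then $w_j\cdot u$ is uniform on an interval of length $2\|w_j\|_\infty$. So $|w_j\cdot u|<\|w_j\|_\infty/(2s)$ holds with probability at most $1/(2s)$. Take a $u$ for which this happens for no $j$, and divide $w_j$ by $w_j\cdot u$. Now $\|w_j\|_\infty\le 2s$.
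\end{proof}

The next lemma is our way of inverting a Vandermonde system. It makes no assumption on the distances between the nodes.

\begin{lemma}\label{lem:vdm}
Let $L\ge2$, let $a_1,\ldots,a_s\in[-L,L]$, and let $\theta$ be real with $|\theta|\ge3$. For all real $y_1,\ldots,y_s$,
\[
\Big|\sum_{j=1}^s \ee^{\ii\theta a_j}y_j\Big|\le(2L|\theta|)^s\max_{0\le\ell<s}\Big|\sum_{j=1}^s a_j^{\ell}y_j\Big|.
\]
\end{lemma}
\begin{proof}
Suppose that the nodes take $t\le s$ distinct values, and let $\psi(a)$ be $\cos\theta a$ or $\sin\theta a$. The $t\times t$ Vandermonde matrix on these values is invertible. So some polynomial $q$ of degree less than $t$ agrees with $\psi$ at all the nodes.

The function $q-\psi$ has $t$ distinct zeros in $[-L,L]$. By Rolle's theorem, $q^{(\ell)}-\psi^{(\ell)}$ has a zero there for every $\ell<t$. At this zero, $|q^{(\ell)}|\le|\theta|^\ell$. Let $M_\ell$ be the maximum of $|q^{(\ell)}|$ on $[-L,L]$. Then $M_t=0$ and
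\[
M_\ell\le|\theta|^{\ell}+2LM_{\ell+1}\qquad(0\le\ell<t).
\]
Hence $M_\ell\le\sum_{i<t}(2L|\theta|)^i\le2(2L|\theta|)^{s-1}$. The coefficient of $a^\ell$ in $q$ is $q^{(\ell)}(0)/\ell!$, so the absolute values of the coefficients sum to at most $2\ee(2L|\theta|)^{s-1}$.

Combining the two choices of $\psi$, we get a polynomial $p(a)=\sum_{\ell<s}p_\ell a^\ell$ with $p(a_j)=\ee^{\ii\theta a_j}$ for all $j$ and
\[
\sum_\ell|p_\ell|\le4\ee(2L|\theta|)^{s-1}\le(2L|\theta|)^s.
\]
The lemma follows from $\sum_j\ee^{\ii\theta a_j}y_j=\sum_\ell p_\ell\sum_ja_j^\ell y_j$.
\end{proof}

We also need an exact formula for the error of a spline approximation. Fix an integer $m\ge2$ and $0<\Delta\le1$. Let $T=T_1+\cdots+T_m$, where the $T_i$ are independent and uniform on $[0,\Delta]$. The density $B$ of $T$ is continuous and vanishes outside $(0,m\Delta)$. For nonzero $\nu\in\Z$ put
\[
\theta_\nu=\frac{2\pi\nu}{\Delta},\qquad
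\gamma_\nu=\prod_{i=1}^m\frac{1-\ee^{-\ii\theta_\nu T_i}}{\ii\theta_\nu}.
\]
Thus $\gamma_\nu$ is a random variable with $|\gamma_\nu|\le(2/|\theta_\nu|)^m$.

\begin{lemma}\label{lem:spline}
For every $g\in C^m(\R)$ and every $a\in\R$,
\[
\Delta\sum_{l\in\Z}g(l\Delta)B(a-l\Delta)=\E\,g(a-T)+\sum_{\nu\ne0}\ee^{\ii\theta_\nu a}\,\E\big[\gamma_\nu\,g^{(m)}(a-T)\big].
\]
\end{lemma}
\begin{proof}
The function $\Phi(t)=\Delta\sum_l g(t+l\Delta)B(a-t-l\Delta)$ is continuous and has period $\Delta$. With $\theta_0=0$, its Fourier coefficients are
\[
c_\nu=\frac1\Delta\int_0^\Delta\Phi(t)\ee^{\ii\theta_\nu t}\,dt
=\int_\R g(t)B(a-t)\ee^{\ii\theta_\nu t}\,dt
=\ee^{\ii\theta_\nu a}\,\E\big[\ee^{-\ii\theta_\nu T}g(a-T)\big].
\]
For $\nu\neq0$, the function $(1-\ee^{-\ii\theta_\nu t})/(\ii\theta_\nu)$ is an antiderivative of $\ee^{-\ii\theta_\nu t}$ that vanishes at both $0$ and $\Delta$. Integrating by parts once in each of $T_1,\ldots,T_m$ gives
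\[
c_\nu=\ee^{\ii\theta_\nu a}\,\E\big[\gamma_\nu\,g^{(m)}(a-T)\big].
\]
Since $m\ge2$, the series $\sum_\nu c_\nu$ converges absolutely. Its sum is therefore $\Phi(0)$.
\end{proof}

\section{Low-Dimensional Approximations}

We begin with smooth networks. Keep $m$, $\Delta$, $T$ and $B$ as above, and assume that the directions satisfy (\ref{eq:normal}). Let $V$ be the span of the functions
\[
x\mapsto B(w_j\cdot x-l\Delta),\qquad 1\le j\le s,\quad l\in\Z,
\]
on $[-1,1]^k$. Such a function is zero unless $-L-m\Delta<l\Delta<L$. Hence
\begin{equation}\label{eq:dim}
\dim V\le s\,(2L/\Delta+m+1).
\end{equation}

\begin{lemma}\label{lem:smooth}
Let $m\ge s+2$ and let $G(x)=\sum_{j=1}^sg_j(w_j\cdot x)$, where each $g_j\in C^m(\R)$. There is $v\in V$ such that for all $x\in[-1,1]^k$,
\[
\big|v(x)-\E\,G(x-Tu)\big|\le4\Big(\frac{\Delta}{\pi}\Big)^{m}\Big(\frac{4\pi L}{\Delta}\Big)^{s}\max_{0\le t\le m\Delta}D^mG(x-tu).
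\]
\end{lemma}
\begin{proof}
Take
\[
v(x)=\sum_{j=1}^s\Delta\sum_{l\in\Z}g_j(l\Delta)B(w_j\cdot x-l\Delta).
\]
Fix $x$ and put $a_j=w_j\cdot x$. Then $|a_j|\le L$ and $w_j\cdot(x-tu)=a_j-t$. Apply Lemma~\ref{lem:spline} to each $g_j$ and add the results. The variables $T$ and $\gamma_\nu$ are the same for all $j$, so
\begin{equation}\label{eq:alias}
v(x)-\E\,G(x-Tu)=\sum_{\nu\ne0}\E\Big[\gamma_\nu\sum_{j=1}^s\ee^{\ii\theta_\nu a_j}g_j^{(m)}(a_j-T)\Big].
\end{equation}
Write $\partial_x$ and $\partial_u$ for the derivatives along the fixed vectors $x$ and $u$. For every $t$,
\[
\begin{pmatrix}
1&\cdots&1\\ a_1&\cdots&a_s\\ \vdots&&\vdots\\ a_1^{s-1}&\cdots&a_s^{s-1}
\end{pmatrix}
\begin{pmatrix}
g_1^{(m)}(a_1-t)\\ g_2^{(m)}(a_2-t)\\ \vdots\\ g_s^{(m)}(a_s-t)
\end{pmatrix}
=
\begin{pmatrix}
(\partial_u^{m}G)(x-tu)\\ (\partial_x\partial_u^{m-1}G)(x-tu)\\ \vdots\\ (\partial_x^{s-1}\partial_u^{m-s+1}G)(x-tu)
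\end{pmatrix}.
\]
Since $x,u\in[-1,1]^k$, every entry on the right has absolute value at most $D^mG(x-tu)$. We have $L\ge2$ and $|\theta_\nu|\ge2\pi$. So by Lemma~\ref{lem:vdm}, the inner sum in (\ref{eq:alias}) has absolute value at most $(2L|\theta_\nu|)^sD^mG(x-Tu)$. It remains to note that
\[
\sum_{\nu\ne0}\Big(\frac{2}{|\theta_\nu|}\Big)^m(2L|\theta_\nu|)^s
=\Big(\frac{\Delta}{\pi}\Big)^{m}\Big(\frac{4\pi L}{\Delta}\Big)^{s}\sum_{\nu\ne0}|\nu|^{s-m},
\]
and that the last sum is at most $\pi^2/3<4$.
\end{proof}

We now drop the smoothness assumption. For $0<\tau,\eta\le1$ define
\begin{equation}\label{eq:R}
m=5\Big\lceil 2+8(s+k)\log\frac{2sk}{\tau}+\log\frac1\eta\Big\rceil,\qquad
R(s,k,\tau,\eta)=\frac{18s^2k^2m}{\tau}.
\end{equation}

\begin{theorem}\label{thm:space}
Let $w_1,\ldots,w_s\in\R^k$ and let $0<\tau,\eta\le1$. There are a probability measure $\kappa$ on $[-\tau,\tau]^k$ and a space $V$ of continuous functions on $[-1,1]^k$, of dimension at most $R(s,k,\tau,\eta)$, with the following property. For every depth-two network $N$ with directions $w_1,\ldots,w_s$ there is $v\in V$ such that
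\[
\big|v(x)-\E_{z\sim\kappa}N(x+z)\big|\le\eta\int_{Q(x,\tau)}|N|\qquad\text{for all }x\in[-1,1]^k.
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:dir} we may assume (\ref{eq:normal}). Take $m$ as in (\ref{eq:R}), so that $m\ge s+2$, and put
\[
\rho=\frac{\tau}{2m},\qquad \Delta=\frac{\rho}{2k}=\frac{\tau}{4km}.
\]
Let $V$ be the space defined above. By (\ref{eq:dim}), its dimension is at most $s(16sk^2m/\tau+m+1)\le R(s,k,\tau,\eta)$.

Let $\beta$ be the density of a sum of $m+2$ independent variables that are uniform on $[-\rho/2,\rho/2]$. It is a $C^m$ function supported in $[-\tau/2,\tau/2]$. Differentiating one uniform factor turns it into a difference quotient with step $\rho$, and a convolution of the remaining factors is bounded by $1/\rho$. Hence $|\beta^{(\ell)}|\le2^\ell\rho^{-\ell-1}$ for $\ell\le m$. Let $Z\in\R^k$ have density $\phi(z)=\prod_i\beta(z_i)$ and be independent of $T$. Every partial derivative of $\phi$ of order $m$ is bounded by $2^m\rho^{-m-k}$.

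Let $\kappa$ be the distribution of $-Z-Tu$. It is supported in $[-\tau,\tau]^k$, because $T\le m\Delta\le\tau/2$. Put $G=N*\phi$. Then $\E_{z\sim\kappa}N(x+z)=\E\,G(x-Tu)$, and
\[
G(x)=\sum_{j=1}^sg_j(w_j\cdot x),\qquad\text{where } g_j(t)=\E\,h_j(t-w_j\cdot Z).
\]
The number $g_j(t)$ is the value at $tu$ of the convolution of $\phi$ with the locally bounded function $x\mapsto h_j(w_j\cdot x)$. So $g_j\in C^m(\R)$.

To bound the derivatives of $G$ we use the network $N$ as a whole. Moving the derivatives onto $\phi$, we get for $0\le t\le m\Delta$
\[
D^mG(x-tu)\le(2k)^m\rho^{-m-k}\int_{Q(x,\tau)}|N|=\Delta^{-m}\rho^{-k}\int_{Q(x,\tau)}|N|.
\]
Lemma~\ref{lem:smooth} now gives the required inequality with $\eta$ replaced by
\[
4\pi^{-m}\Big(\frac{4\pi L}{\Delta}\Big)^s\rho^{-k}\le4\pi^{-m}\Big(\frac{101sk^2m}{\tau}\Big)^{s+k}.
\]
We have $m^{s+k}\le(s+k)^{s+k}\ee^m$ and $101sk^2(s+k)/\tau\le(2sk/\tau)^8$. So this factor is at most
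\[
4\,(\ee/\pi)^m\,(2sk/\tau)^{8(s+k)}.
\]
Since $(\ee/\pi)^5<1/2$, the choice of $m$ makes it at most $\eta$.
\end{proof}

\section{Lower Bounds without Weight Restrictions}

For $b\in\zo^n$ let $\chi_b(a)=(-1)^{a\cdot b}$. For a function $\varphi$ on $\zo^n$ write $\|\varphi\|_1=\E_a|\varphi(a)|$. We first check that a small space cannot approximate most of the $\chi_b$ in this norm.

\begin{lemma}\label{lem:parities}
Let $W$ be a space of real functions on $\zo^n$ of dimension at most $R$. If $\psi_b\in W$ for every $b\in\zo^n$, then
\[
\E_b\|\psi_b-\chi_b\|_1\ge1-3R\,2^{-n/3}.
\]
\end{lemma}
\begin{proof}
By Auerbach's lemma, $W$ has a basis of functions $\varphi_i$ with $\|\varphi_i\|_1=1$ such that $|\alpha_i|\le\|\sum_j\alpha_j\varphi_j\|_1$ for all $i$ and all real $\alpha_j$. Let $S$ be the set of $a$ with $|\varphi_i(a)|\le2^{n/3}$ for every $i$. By Markov's inequality, $\Pr[a\notin S]\le R2^{-n/3}$. By Parseval's identity,
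\[
\E_b\big(\E_a[1_S\varphi_i\chi_b]\big)^2=2^{-n}\,\E_a[1_S\varphi_i^2]\le2^{-2n/3}.
\]
So the quantity $\xi_b=\sum_i|\E_a[1_S\varphi_i\chi_b]|$ satisfies $\E_b\,\xi_b\le R2^{-n/3}$.

If $\|\psi_b\|_1\le2$, then the coefficients of $\psi_b$ have absolute value at most $2$, and
\[
\|\psi_b-\chi_b\|_1\ge\E_a[1_S\chi_b(\chi_b-\psi_b)]\ge1-R2^{-n/3}-2\xi_b.
\]
If $\|\psi_b\|_1>2$, then $\|\psi_b-\chi_b\|_1>1$, so the same bound holds. Now average over $b$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $C:\zo^n\to\zo^k$ be injective and let $0<\tau<r\le1/2$. Every depth-two network $N$ of width $s$ on $\R^{2k}$ has error at least
\[
1-\frac{k\tau}{r}-5R(s,k,\tau,2^{-n})\,2^{-n/3}
\]
on $\IP_C$ under $\mu_{C,r}$.
\end{theorem}
\begin{proof}
Write $\eta=2^{-n}$ and $R=R(s,k,\tau,\eta)$. We may assume that the stated bound is positive and that the error $\epsilon$ of $N$ is at most $1$. Then $\E|N|\le2$ under $\mu_{C,r}$. For $b\in\zo^n$ let
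\[
N_b(x)=\E_{y\in Q(x_b,r)}N(x,y).
\]
This is a network of width $s$ on $\R^k$. Its directions consist of the first $k$ coordinates of the directions of $N$, so they do not depend on $b$. Theorem~\ref{thm:space} therefore gives one measure $\kappa$, one space $V$, and an approximation $v_b\in V$ for each $N_b$. Define
\[
M_b(a)=\E_{x\in Q(x_a,r-\tau)}\,\E_{z\sim\kappa}N_b(x+z),\qquad
\psi_b(a)=\E_{x\in Q(x_a,r-\tau)}\,v_b(x).
\]
The functions $\psi_b$ lie in a space of dimension at most $R$.

For $x\in Q(x_a,r-\tau)$, the cube $Q(x,\tau)$ lies inside $Q(x_a,r)$, whose volume is at most $1$. Hence
\[
|\psi_b(a)-M_b(a)|\le\eta\,\E_{x\in Q(x_a,r)}|N_b(x)|.
\]
Averaging over $a$ and $b$ gives $\E_b\|\psi_b-M_b\|_1\le2\eta$. By Lemma~\ref{lem:parities},
\begin{equation}\label{eq:far}
\E_b\|M_b-\chi_b\|_1\ge1-3R2^{-n/3}-2\eta\ge1-5R2^{-n/3}.
\end{equation}

On the other hand, the random point $x+z$ in the definition of $M_b(a)$ lies in $Q(x_a,r)$. Its density is at most $(1-\tau/r)^{-k}$ times the uniform density on that cube. Hence
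\[
(1-\tau/r)^k\,|M_b(a)-\chi_b(a)|\le\E_{x\in Q(x_a,r)}\,\E_{y\in Q(x_b,r)}|N(x,y)-\chi_b(a)|.
\]
The right side averages to $\epsilon$. Together with (\ref{eq:far}), this gives $\epsilon\ge(1-k\tau/r)(1-5R2^{-n/3})$, which implies the theorem.
\end{proof}

\begin{corollary}\label{cor:lower}
Let $n$ be sufficiently large, $k\le7n$ and $1/8\le r\le1/2$. Every depth-two network of width at most $2^{n/15}$ has error at least $1-2^{-n/16}$ on $\IP_C$ under $\mu_{C,r}$.
\end{corollary}
\begin{proof}
Take $\tau=2^{-n/15}$. By (\ref{eq:R}), $R(s,k,\tau,2^{-n})\le n^{O(1)}2^{4n/15}$. So both subtracted terms in Theorem~\ref{thm:lower} are at most $n^{O(1)}2^{-n/15}$.
\end{proof}

Since the weights are unrestricted, the bound survives any rescaling of the coordinates. This lets us change the distribution.

\begin{corollary}\label{cor:gauss}
Let $n$ be sufficiently large and let $f(x,y)=(-1)^{|\{i\,:\,x_i>0,\ y_i>0\}|}$ on $\R^{2n}$. Every depth-two network of width at most $2^{n/15}$ has error at least $1-2^{-n/16}$ on $f$, both under the uniform distribution on $[-1,1]^{2n}$ and under the standard Gaussian distribution.
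\end{corollary}
\begin{proof}
The uniform case is Corollary~\ref{cor:lower} with $C$ the identity and $r=1/2$. A standard Gaussian variable is distributed as $\lambda U$, where $U$ is uniform on $[-1,1]$ and $\lambda$ is the length of an independent standard Gaussian vector in $\R^3$. Represent all $2n$ coordinates in this way and condition on the factors $\lambda$. Scaling the coordinates by positive factors changes neither $f$ nor the width of the network. So the uniform case applies under each conditioning.
\end{proof}

\section{Upper Bounds}

We now choose $C$ so that the target is both Lipschitz and easy for depth three. By Hoeffding's inequality, at most $2^{6n}\ee^{-3n/4}<2^{5n}$ words of $\zo^{6n}$ lie within Hamming distance $3n/2$ of a given word. A greedy choice therefore gives a map $C':\zo^n\to\zo^{6n}$ whose values are at pairwise distance at least $3n/2$. In this section,
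\[
C(a)=(a,C'(a)),\qquad k=7n,\qquad r=1/8.
\]

\begin{proposition}\label{prop:upper}
A depth-three ReLU network with $3n$ neurons equals $\IP_C$ on the support of $\mu_{C,r}$.
\end{proposition}
\begin{proof}
Let $\sigma(t)=\max(t,0)$. For $i\le n$, we have $x_i+y_i\ge3/4$ if $a_i=b_i=1$, and $x_i+y_i\le1/4$ otherwise. So a first layer of $2n$ neurons gives
\[
S:=\sum_{i=1}^na_ib_i=2\sum_{i=1}^n\big(\sigma(x_i+y_i-\tfrac14)-\sigma(x_i+y_i-\tfrac34)\big).
\]
A second layer of $n$ neurons gives, for $S\in\{0,\ldots,n\}$,
\[
(-1)^S=1-2\sigma(S)+4\sum_{l=1}^{n-1}(-1)^{l+1}\sigma(S-l).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:separation}
Let $n$ be sufficiently large and $d=14n$. There are a function $f:\R^d\to[-1,1]$ that is $6$-Lipschitz in the Euclidean norm, and a distribution $\mu$ with a density, supported in the Euclidean unit ball, such that:
\begin{itemize}
\item A depth-three ReLU network with $3n$ neurons and weights of size $O(d)$ equals $f$ on the support of $\mu$.
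\item Every depth-two network of width at most $2^{n/15}$ has error at least $1-2^{-n/16}$ on $f$ under $\mu$.
\end{itemize}
\end{theorem}
\begin{proof}
The distribution $\mu_{C,r}$ is supported in $[-5/8,5/8]^d$. Let $\mu$ be its image under multiplication by $8/(5\sqrt d)$. Then $\mu$ is supported in the unit ball. On its support, let $f$ be the correspondingly rescaled function $\IP_C$.

Take two points of the support at which $f$ differs. They come from different pairs $(a,b)$. Before rescaling, they therefore differ by at least $3/4$ in each of at least $3n/2$ coordinates. After rescaling, their distance is at least
\[
\frac{8}{5\sqrt{14n}}\cdot\frac34\sqrt{\frac{3n}{2}}=\frac65\sqrt{\frac3{28}}>\frac13.
\]
So $f$ is $6$-Lipschitz on the support. Extend it to $\R^d$ with the same Lipschitz constant by McShane's theorem, and truncate its values to $[-1,1]$. The two claims are now Proposition~\ref{prop:upper} and Corollary~\ref{cor:lower}, after rescaling.
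\end{proof}

\section{Circuit Lower Bounds}

We finish with sign representations. Here $C$ is the identity on $\zo^n$, and $F:\zo^n\times\zo^n\to\{-1,1\}$ is any function. The sign rank of $F$ is the least rank of a real matrix whose $(a,b)$ entry is nonzero and has sign $F(a,b)$ for all $a,b$.

\begin{definition}
A depth-two threshold circuit of size $s$ outputs the sign of $c_0+\sum_{j=1}^sc_jg_j$, where each $g_j$ is the indicator of a halfspace in $\R^{2n}$. It computes $F$ with tolerance $r$, for $0<r<1/2$, if its output is $F(a,b)$ throughout $Q(x_a,r)\times Q(x_b,r)$ for all $a,b$.
\end{definition}

Only the output has to be stable. The individual gates may switch anywhere inside the cubes.

As in \cite{BBGL}, we use the fact that a positive combination of sign representations is again a sign representation.

\begin{theorem}\label{thm:sign}
Let $N$ be a depth-two network of width $s$ such that $1\le F(a,b)N(x,y)\le\Gamma$ throughout $Q(x_a,r)\times Q(x_b,r)$ for all $a,b$. Then $F$ has sign rank at most $R(s,n,r,1/(2\Gamma))$.
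\end{theorem}
\begin{proof}
The networks $N_b(x)=N(x,x_b)$ have the same directions for all $b$. Apply Theorem~\ref{thm:space} with $\tau=r$ and $\eta=1/(2\Gamma)$, and let $v_b\in V$ approximate $N_b$. For each $z\in[-r,r]^n$, the matrix with entries $N_b(x_a+z)$ has the sign pattern of $F$, and its entries have absolute value at least $1$. The same is true of the average over $z\sim\kappa$. Each entry of this average differs from $v_b(x_a)$ by at most $\eta\Gamma(2r)^n\le1/2$. So the matrix with entries $v_b(x_a)$ has the sign pattern of $F$, and its rank is at most $\dim V$.
\end{proof}

\begin{corollary}\label{cor:circuit}
If a depth-two threshold circuit of size $s$ computes $F$ with tolerance $r$, then $F$ has sign rank
\[
O\Big(\frac{s^2n^2(s+n)}{r}\log\frac{2sn}{r}\Big).
\]
For $F(a,b)=(-1)^{a\cdot b}$, it follows that $s=\Omega\big((r2^{n/2}/n^4)^{1/3}\big)$.
\end{corollary}
\begin{proof}
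Every threshold function of $s$ Boolean variables is the sign of an affine form that does not vanish on $\zo^s$ and has integer coefficients of size $2^{O(s\log 2s)}$ \cite{MTT}. Apply this to the top gate. The resulting sum $c_0+\sum_jc_jg_j$ is a network of width $s$ that satisfies the hypothesis of Theorem~\ref{thm:sign} with $\log\Gamma=O(s\log2s)$. The first claim follows from (\ref{eq:R}).

Forster \cite{Forster} proved that $(-1)^{a\cdot b}$ has sign rank at least $2^{n/2}$. The second claim is trivial if $r<2^{-n/2}$ or $s>2^n$. Otherwise the logarithm is $O(n)$, and we get $2^{n/2}=O(s^3n^4/r)$.
\end{proof}

A circuit whose bottom gates have integer weights of total size at most $W$ can be given tolerance $\Omega(1/W)$ by shifting their thresholds. So, up to the constant in the exponent, Corollary~\ref{cor:circuit} contains the bound for inner product in \cite{FKLMSS}.

The bound on sign rank fails without some tolerance. Chattopadhyay and Mande \cite{CM} give a function of sign rank $2^{\Omega(n^{1/4})}$ that has depth-two threshold circuits of linear size on Boolean inputs. We leave open whether the dependence on $\Gamma$ in Theorem~\ref{thm:sign} can be removed for ReLU networks.

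\begin{thebibliography}{99}

\bibitem{BBGL} S.~Basu, N.~Bhatnagar, P.~Gopalan and R.~J.~Lipton. Polynomials that sign represent parity and Descartes' rule of signs. arXiv:math/0702773, 2007.

\bibitem{CM} A.~Chattopadhyay and N.~S.~Mande. A short list of equalities induces large sign rank. In \emph{FOCS}, 2018.

\bibitem{CTW} L.~Chen, A.~Tal and Y.~Wang. Super-quadratic lower bounds for depth-2 linear threshold circuits. ECCC TR26-039, 2026.

\bibitem{Daniely} A.~Daniely. Depth separation for neural networks. In \emph{COLT}, 2017.

\bibitem{ES} R.~Eldan and O.~Shamir. The power of depth for feedforward neural networks. In \emph{COLT}, 2016.

\bibitem{Forster} J.~Forster. A linear lower bound on the unbounded error probabilistic communication complexity. \emph{J. Comput. Syst. Sci.} 65, 2002.

\bibitem{FKLMSS} J.~Forster, M.~Krause, S.~V.~Lokam, R.~Mubarakzjanov, N.~Schmitt and H.~U.~Simon. Relations between communication complexity, linear arrangements, and computational complexity. In \emph{FSTTCS}, 2001.

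\bibitem{HMPST} A.~Hajnal, W.~Maass, P.~Pudl\'ak, M.~Szegedy and G.~Tur\'an. Threshold circuits of bounded depth. \emph{J. Comput. Syst. Sci.} 46, 1993.

\bibitem{KMS} P.~Kamath, O.~Montasser and N.~Srebro. Approximate is good enough: probabilistic variants of dimensional and margin complexity. In \emph{COLT}, 2020.

\bibitem{KW} D.~M.~Kane and R.~Williams. Super-linear gate and super-quadratic wire lower bounds for depth-two and depth-three threshold circuits. In \emph{STOC}, 2016.

\bibitem{KS} A.~R.~Klivans and A.~A.~Sherstov. Lower bounds for agnostic learning via approximate rank. \emph{Comput. Complexity} 19, 2010.

\bibitem{LS} B.~F.~Logan and L.~A.~Shepp. Optimal reconstruction of a function from its projections. \emph{Duke Math. J.} 42, 1975.

\bibitem{Maiorov} V.~E.~Maiorov. On best approximation by ridge functions. \emph{J. Approx. Theory} 99, 1999.

\bibitem{MCPZ} J.~Martens, A.~Chattopadhyay, T.~Pitassi and R.~Zemel. On the representational efficiency of restricted Boltzmann machines. In \emph{NIPS}, 2013.

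\bibitem{MTT} S.~Muroga, I.~Toda and S.~Takasu. Theory of majority decision elements. \emph{J. Franklin Inst.} 271, 1961.

\bibitem{Nisan} N.~Nisan. The communication complexity of threshold gates. In \emph{Combinatorics, Paul Erd\H{o}s is Eighty}, 1993.

\bibitem{Pinkus} A.~Pinkus. \emph{Ridge Functions}. Cambridge University Press, 2015.

\bibitem{SES} I.~Safran, R.~Eldan and O.~Shamir. Depth separations in neural networks: what is actually being separated? In \emph{COLT}, 2019.

\bibitem{SRV} I.~Safran, D.~Reichman and P.~Valiant. Depth separations in neural networks: separating the dimension from the accuracy. arXiv:2402.07248, 2024.

\bibitem{SF} G.~Strang and G.~Fix. A Fourier analysis of the finite element variational method. In \emph{Constructive Aspects of Functional Analysis}, 1973.

\bibitem{Tomar} T.~S.~Tomar. Lower bounds for inner product and Kronecker powers: composite moduli, threshold gates, and linear circuits of every depth. arXiv:2612.00720, 2026.

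\bibitem{Turan} P.~Tur\'an. \emph{On a New Method of Analysis and its Applications}. Wiley, 1984.

\bibitem{VJOB} L.~Venturi, S.~Jelassi, T.~Ozuch and J.~Bruna. Depth separation beyond radial functions. \emph{J. Mach. Learn. Res.} 23, 2022.

\end{thebibliography}

\end{document}
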